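# Echoes of Arbitrary Strength in Large Systems of Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two stimuli applied a time $\tau$ apart to a subcritical Kuramoto population can produce echoes at $2\tau,3\tau,\ldots$. The existing theory for this model is an expansion to second order in the stimuli, and its echo amplitude diverges at the critical coupling. We remove the small amplitude assumption. For stimuli of any strength and every subcritical coupling, we prove that as $\tau\to\infty$ the order parameter approaches, uniformly for all time, a train of echoes generated by an explicit recursion. Weak noise is included. The recursion identifies exactly which second stimuli can never produce an echo. For Lorentzian frequencies and a weak second stimulus it also resolves the divergence: the echo saturates, arrives early, and tends to a Bessel profile independent of the first stimulus.

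**A population of oscillators with different natural frequencies remembers a stimulus long after its collective response has vanished, and a second stimulus can turn this memory into an echo. When the oscillators are coupled, each response acts back on the memory, and each echo alters those that follow. We give a theory that retains this feedback in full. It is needed for strong stimuli, and also for weak ones near the onset of synchronization.**

## I. Introduction

Below the critical coupling $K_c$ of the Kuramoto model [1], a disturbance of the order parameter $R(t)$ decays by phase mixing [2]. Ott, Platig, Antonsen and Girvan [3] showed that a second stimulus can undo the mixing, as in spin echoes [4] and plasma echoes [5]. They expanded to second order in the stimulus strengths $d_0,d_1$. For Lorentzian frequencies of width $\Delta$ and mean zero, their first echo is

$$
R(t)\cong d_0d_1h_1h_2^*\,\frac{\Delta}{\gamma}\,e^{-\xi t}e^{-\gamma|t-2\tau|},\qquad \gamma=\frac{K_c-K}{2}. \tag{1}
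$$

Here $h_n$ are the Fourier coefficients of the reset function and $\xi$ is the phase diffusion coefficient. Equation (1) does not cover strong stimuli. For fixed weak stimuli it eventually violates $|R|\le1$ as $K\to K_c$.

Chen, Tinsley, Ott and Showalter [6] later observed echoes in uncoupled and coupled chemical oscillators, and analyzed them in terms of phase resetting. Rigorous work on the Kuramoto model has concentrated on the decay of a single response. Decay was proved for small disturbances in Refs. [7,8]. Dietert [8] also proved $R\in L^2$ for large disturbances, in a range of couplings that reaches $K_c$ for Lorentzian and Gaussian frequencies. Benedetto, Caglioti and Montemagno [9] constructed solutions with a prescribed final state at small coupling. For plasmas, echo cascades have been constructed from small perturbations [10,11]. We know of no earlier determination of the self-consistent Kuramoto echoes at finite amplitude.

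Section II formulates the problem. Section III states the main result, Theorem 1, and derives its consequences, including the replacement for Eq. (1) near $K_c$. Section IV is a discussion. The longer proofs are in the Appendices.

## II. Formulation

We take the limit of infinitely many oscillators and follow a randomly chosen one:

$$
\frac{d\theta}{dt}=\omega+K\,\mathrm{Im}\big[R(t)e^{-i\theta}\big]+\frac{dB}{dt},\qquad R(t)=\langle e^{i\theta(t)}\rangle . \tag{2}
$$

The frequency $\omega$ has density $g$, the Brownian motion $B$ has variance $2\xi t$, and the initial phase $\theta_{\rm in}$ is uniform. These three are independent. The stimuli act by

$$
\theta(0^+)=P_0(\theta_{\rm in}),\qquad \theta(\tau^+)=P_1(\theta(\tau^-)). \tag{3}
$$

The drift is Lipschitz, so the problem has a unique solution. We take $R$ to be right continuous.

The resets $P_0,P_1$ are arbitrary smooth orientation-preserving diffeomorphisms of the circle. In the model of Ref. [3], $P_j$ is the flow of $\dot\theta=-h(\theta)$ for a time $d_j$, where $h=\sum_n h_ne^{in\theta}$. Thus every smooth $h$ and all $d_0,d_1$ are allowed.

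We assume that $(1+\omega^2)g^{(j)}(\omega)$ is bounded for each $j\ge0$, and that

$$
0\le K<K_c\equiv\frac{2}{\pi\max g}. \tag{4}
$$

For symmetric unimodal $g$ this is the whole subcritical range. We hold $\sigma=\xi\tau\ge0$ fixed as $\tau\to\infty$, since this is the scaling in which noise weakens an echo without erasing it.

Define

$$
\hat g(t)=\int g\,e^{i\omega t}d\omega,\qquad D(\omega)=1-\frac K2\int_0^\infty\hat g(t)e^{-i\omega t}dt, \tag{5}
$$

and $(L_0\rho)(s)=\frac K2\int_0^\infty\hat g(t)\rho(s-t)\,dt$. For $\mathrm{Im}\,\omega\le0$, the real part of the integral in $D$ is $\pi$ times a Poisson average of $g$. Hence $\mathrm{Re}\,D\ge1-K/K_c>0$. The Paley–Wiener theorem [12] says that an integrable causal kernel whose symbol $D$ has no zero in this closed half plane has an integrable causal resolvent. Therefore

$$
(1-L_0)^{-1}=1+r*\,,\qquad r\in L^1(0,\infty). \tag{6}
$$

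We call a bounded function $\rho(s)$ *rapid* if it decays faster than every power of $|s|$. Its *moments* are the numbers $\int(1+|s|)^p|\rho|\,ds$. A conditional phase density $f(\theta|\omega)$, normalized to have mean one, is *regular* if it and each of its derivatives in $(\theta,\omega)$ are bounded.

## III. Analysis

### A. A single burst

Consider an isolated burst $\rho(s)$ of the order parameter. The phase $\psi=\theta-\omega s$ obeys

$$
\frac{d\psi}{ds}=K\,\mathrm{Im}\big[\rho(s)e^{-i\omega s-i\psi}\big]. \tag{7}
$$

Let $S^s_\omega[\rho]$ be the map $\psi(-\infty)\mapsto\psi(s)$, and write $S_\omega=S^\infty_\omega$. Equation (7) is a Riccati equation for $e^{i\psi}$, so these are Möbius maps of the circle [13].

For rapid $\rho$, Gronwall's inequality bounds $S^s_\omega[\rho]\psi-\psi$ and each of its derivatives in $(\omega,\psi)$ in terms of finitely many moments of $\rho$, uniformly in $s$. It also gives Lipschitz dependence on $\rho$ in these moments. Since $\partial_\psi S^s_\omega\ge e^{-K\|\rho\|_1}$, the maps preserve regularity of densities.

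Given a random incoming phase $\psi$, the burst is self-consistent if

$$
\rho(s)=\big\langle\exp\big(i\omega s+iS^s_\omega[\rho]\psi\big)\big\rangle . \tag{8}
$$

In the *whole-line problem*, Eq. (8) holds for all real $s$. In the *half-line problem*, it holds for $s\ge0$, and $\rho=0$ for $s<0$.

**Lemma 1.** *If $\psi$ has a regular density $f$, each problem has exactly one rapid solution. If $f-1$ and each of its derivatives are $O(\epsilon)$, then every moment of $\rho$ is $O(\epsilon)$. In that case $\rho-(1+r*)F$ is $O(\epsilon^2)$ uniformly and $o(\epsilon)$ in $L^1$. Here $F(s)=\langle e^{i\psi+i\omega s}\rangle$, set to zero for $s<0$ in the half-line problem.*

The proof is in Appendices I and II. On the whole line, the last statement reads

$$
\rho(s)=\int\frac{g(\omega)\langle e^{i\psi}|\omega\rangle}{D(\omega)}e^{i\omega s}d\omega+O(\epsilon^2). \tag{9}
$$

### B. The echo train

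Between bursts an oscillator advances by $\omega\tau$. For large $\tau$ this angle varies so quickly with $\omega$ that it acts as an independent uniform variable $\varphi$. The same $\varphi$ occurs in every interval, and this is the source of the memory.

Let $\varphi$ be uniform and let $W_1,W_2,\ldots$ be centered Gaussian variables of variance $2\sigma$. All are independent of each other and of $\omega,\theta_{\rm in}$. Define

$$
\begin{aligned}
\psi_0&=P_0(\theta_{\rm in}),\\
\psi_1&=P_1\big(S_\omega[\rho_0]\psi_0+\varphi+W_1\big),\\
\psi_n&=S_\omega[\rho_{n-1}]\psi_{n-1}+\varphi+W_n\qquad(n\ge2).
\end{aligned}\tag{10}
$$

Here $\rho_n$ is the rapid solution of Eq. (8) with incoming phase $\psi_n$, on the half line for $n=0,1$ and on the whole line for $n\ge2$. Each step preserves regularity, so Lemma 1 determines the sequence uniquely. The functions $\rho_0,\rho_1$ are the direct responses, and $\rho_2,\rho_3,\ldots$ are the echoes. Put

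$$
R_a(t)=\rho_n(t-n\tau)\quad\text{for }-\tau/2\le t-n\tau<\tau/2 .
$$

**Theorem 1.** *Under the assumptions of Sec. II:*

*(a) For all positive integers $N,p$ there is a constant $C$ such that, for all large $\tau$,*

$$
\sup_{0\le t\le N\tau}|R-R_a|+\int_0^{N\tau}|R-R_a|\,dt\le C\big(\sqrt\xi+\tau^{-p}\big). \tag{11}
$$

*(b) As $\tau\to\infty$, $R-R_a\to0$ uniformly on $[0,\infty)$ and in $L^2(0,\infty)$. Moreover $\sum_n n^p\|\rho_n\|_2^2<\infty$ for every $p$.*

The proof is in Appendix III. Without noise, the error in (a) is smaller than every power of $1/\tau$. The theorem also shows that, however strong the stimuli, echoes occur only near integer multiples of $\tau$.

### C. The first echo and the absence of echoes

Let $X=S_\omega[\rho_0]\psi_0+W_1$ and $Y=X+\varphi$. Then $Y$ is uniform and independent of $(\omega,X)$. Hence $\rho_1$ is the response that $P_1$ would produce alone. We describe the two stimuli separately by

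$$
m_l(\omega)=\big\langle e^{ilS_\omega[\rho_0]\psi_0}\big|\omega\big\rangle,\qquad
e^{iS_\omega[\rho_1]P_1(Y)}=\sum_k c_k(\omega)e^{ikY}. \tag{12}
$$

For a weak first stimulus, Eq. (7) gives $m_1=-id_0h_1^*+\frac K2\int_0^\infty\rho_0e^{-i\omega t}dt+O(d_0^2)$. The coupling does not affect the higher $m_l$ at first order. Lemma 1 then yields, uniformly in $\omega$,

$$
m_1=-\frac{id_0h_1^*}{D(\omega)}+o(d_0),\qquad m_l=-il\,d_0h_l^*+o(d_0)\quad(l\ge2). \tag{13}
$$

Now let the stimuli be arbitrary. Suppose that $n=2$, or that $\rho_2=\cdots=\rho_{n-1}=0$, or that $K=0$. Then Eq. (10) gives

$$
\psi_n=S_\omega[\rho_1]P_1(Y)+(n-1)(Y-X)+W_2+\cdots+W_n, \tag{14}
$$

$$
\langle e^{i\psi_n}|\omega\rangle=e^{-n(n-1)\sigma}\,m_{n-1}^*(\omega)\,c_{1-n}(\omega). \tag{15}
$$

For $K=0$, the echo $\rho_n$ is the constant (15) times $\hat g(s)$. This is the usual echo of independent particles (compare Refs. [5,6]).

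For any $K<K_c$ and large $\sigma$, Eq. (14) shows that the density of $\psi_2$ is $1+O(e^{-2\sigma})$ with all derivatives. By Eq. (9),

$$
\rho_2(s)=e^{-2\sigma}\int\frac{g\,m_1^*\,c_{-1}}{D}e^{i\omega s}d\omega+O(e^{-4\sigma}). \tag{16}
$$

Reference [3] found no echo for $h=\sin\theta$, whose resets are Möbius maps. Such maps preserve the Ott–Antonsen manifold [14]. They turn out to be the only exception.

**Theorem 2.** *Fix $K<K_c$, $\sigma$ and $P_1$. All echoes vanish for every $P_0$ if and only if $P_1$ is a Möbius map.*

*Proof.* If $P_1$ is Möbius, so is $S_\omega[\rho_1]P_1$. Then $e^{ilS_\omega[\rho_1]P_1(Y)}$ has no negative harmonics for any $l\ge1$. By Eq. (14) and induction, $\psi_n$ is uniform given $\omega$, and $\rho_n=0$ for $n\ge2$.

Conversely, take $P_0$ to be a weak reset with $h=\sin\theta$. Then $m_l=m_1^l$ by the mean value property, and $m_1\ne0$ by Eq. (13). If all echoes vanish, Eqs. (8) and (15) show that $c_k(\omega)=0$ for all $k<0$ wherever $g(\omega)>0$. At such an $\omega$, the circle diffeomorphism $S_\omega[\rho_1]P_1$ extends analytically into the disk. It is therefore a Blaschke product of degree one, and $P_1$ is Möbius. ∎

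### D. A weak second stimulus

**Theorem 3.** *Let $P_0$ be arbitrary, and let $P_1$ be generated by $h$ with $d_1\to0$. For each $n\ge2$, uniformly in $s$,*

$$
\rho_n(s)=-id_1h_n^*\,e^{-n(n-1)\sigma}\,\mathcal E_{n-1}(s)+O(d_1^2),\qquad
\mathcal E_l(s)=\int\frac{g\,m_l^*}{D}e^{i\omega s}d\omega . \tag{17}
$$

*Proof.* We claim that, for $n\ge1$,

$$\psi_n=X+n\varphi+W_2+\cdots+W_n+O(d_1)$$

with all derivatives in $(\omega,\varphi)$. This is clear for $n=1$. If it holds for $n$, averaging over $\varphi$ shows that $\psi_n$ has density $1+O(d_1)$ with all derivatives. By Lemma 1 the moments of $\rho_n$ are $O(d_1)$, so the claim holds for $n+1$.

To first order, the correction to $\psi_n$ is

$$
-d_1h(X+\varphi)+K\sum_{j=1}^{n-1}\mathrm{Im}\Big[e^{-i\psi_j}\int\rho_je^{-i\omega s}ds\Big].
$$

The $j$th term varies as $e^{\pm ij\varphi}$ with $j<n$, so it drops out of $\langle e^{i\psi_n}|\omega\rangle$. The term containing $h$ contributes $-id_1h_n^*e^{-n(n-1)\sigma}m_{n-1}^*$. Equation (9) completes the proof. ∎

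### E. Closed form for Lorentzian frequencies

Let $g=\Delta/[\pi(\omega^2+\Delta^2)]$. A nonzero mean frequency $\bar\omega$ would only multiply each $\rho_n$ by $e^{i\bar\omega s}$. Now $K_c=2\Delta$ and $D=(\gamma+i\omega)/(\Delta+i\omega)$, so

$$
\mathcal E_l(s)=\frac\Delta\pi\int\frac{m_l^*(\omega)\,e^{i\omega s}\,d\omega}{(\Delta-i\omega)(\gamma+i\omega)}. \tag{18}
$$

Inserting Eq. (13) recovers Eq. (1), as well as the echo at $3\tau$ given in Eqs. (40) and (41) of Ref. [3].

A Möbius first reset can be treated exactly at any strength. Rotate phases so that $r_0=\rho_0(0)>0$. For the reset generated by $\sin\theta$, $r_0=\tanh(d_0/2)$. The Ott–Antonsen equation [14], $\dot\rho_0=-\gamma\rho_0-\frac K2\rho_0^3$, gives

$$
\rho_0^2=\frac{2\gamma}{K}\frac{Z}{1-Z},\qquad Z=Z_0e^{-2\gamma t},\qquad Z_0=\frac{Kr_0^2}{2\gamma+Kr_0^2}.
$$

The conditional mean $z=\langle e^{i\theta}|\omega\rangle$ obeys $\dot z=i\omega z+q(1-z^2)$, where $q=K\rho_0/2$. Its solutions are the ratios $w_1/w_2$, with $\dot w_1=i\omega w_1+qw_2$ and $\dot w_2=qw_1$. Eliminating $w_1$ and writing $\Theta=Z\,d/dZ$, we obtain

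$$
\Big[\Theta\Big(\Theta+\frac{i\omega}{2\gamma}-\frac12\Big)-Z\Big(\Theta^2+\frac{i\omega}{2\gamma}\Theta+\frac K{8\gamma}\Big)\Big]w_2=0 .
$$

This is the hypergeometric equation. One solution is

$$
H(Z)={}_2F_1\Big(A_+,A_-;\frac12+\frac{i\omega}{2\gamma};Z\Big),\qquad A_++A_-=\frac{i\omega}{2\gamma},\quad A_+A_-=\frac K{8\gamma}.
$$

For this solution $(w_1,w_2)\to(0,1)$ as $t\to\infty$. A second solution is $e^{i\omega t}(w_2^*,w_1^*)$. Combining the two so that $z(0)=r_0$, and taking $m_1=\lim_{t\to\infty} ze^{-i\omega t}$, gives

$$
m_l=\left(\frac{r_0w_2-w_1}{w_2^*-r_0w_1^*}\right)^{l},\qquad w_2=H(Z_0),\quad w_1=-\frac{4\gamma Z_0H'(Z_0)}{Kr_0}. \tag{19}
$$

Equations (17)–(19) hold for all $0<r_0<1$ and $0<K<K_c$.

### F. The critical coupling limit

Since $|m_l|\le1$, Parseval's identity applied to Eq. (18) gives, for every first stimulus,

$$
\int|\mathcal E_l|^2ds\le\frac{2\Delta}{\gamma(\Delta+\gamma)}<\frac2\gamma . \tag{20}
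$$

Equation (1) would give $d_0^2|h_1|^2\Delta^2/\gamma^3$ for $l=1$. It must therefore fail once $d_0|h_1|$ is of order $\gamma/\Delta$. To describe what replaces it, put

$$
a=\sqrt{\frac{K}{K_c-K}},\qquad \Lambda(\nu)=2^{-i\nu}\,\frac{\Gamma\big(\frac{1-i\nu}2\big)}{\Gamma\big(\frac{1+i\nu}2\big)} .
$$

**Theorem 4.** *Let $g$ be Lorentzian, and let $P_0$ be any fixed reset with $\rho_0(0)\ne0$. For $K$ near $K_c$ the limit $\chi=\lim_{t\to\infty}\arg\rho_0(t)$ exists. As $K\uparrow K_c$, for each $l\ge1$,*

$$
e^{il\chi}\,\mathcal E_l\Big(\frac{x-l\log a}{\gamma}\Big)\longrightarrow\frac1\pi\int\frac{\Lambda(\nu)^l\,e^{i\nu x}}{1+i\nu}\,d\nu\qquad\text{in }L^2(dx). \tag{21}
$$

*For $l=1$ the limit is $2J_1(e^x)$, where $J_1$ is the Bessel function.*

The proof is in Appendix IV. In the sense of Theorems 3 and 4, the first echo near threshold is therefore

$$
\rho_2(s)\cong-2i\,d_1h_2^*\,e^{-2\sigma-i\chi}\;J_1\!\left(\sqrt{\frac K{K_c-K}}\;e^{\gamma s}\right). \tag{22}
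$$

This curve differs from Eq. (1) in three ways.

1. Its height is finite, about $1.16\,d_1|h_2|e^{-2\sigma}$. The first stimulus enters only through the phase $\chi$.
2. Its peak precedes $t=2\tau$ by about $\gamma^{-1}\log(a/1.84)$.
3. It oscillates in sign as it decays.

Since $|\Lambda|=1$, the limit also attains the bound (20): $\gamma\int|\mathcal E_l|^2ds\to2$.

The early arrival comes from locking. The echo is carried by oscillators with $|\omega|$ of order $\gamma$. The slowly decaying first response holds them until $t\approx\gamma^{-1}\log a$. They therefore dephase for less than $\tau$, and they rephase sooner.

## IV. Discussion

The echo train is determined by the recursion (10) throughout the subcritical range, with no restriction on stimulus strength. The formulas of Ref. [3] are its lowest order terms. For symmetric unimodal $g$, the range (4) ends where the incoherent state loses stability.

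These results bear on the diagnostic uses proposed in Ref. [3]. By Eq. (16), the decay law $e^{-2\xi\tau}$ persists at large $\xi\tau$ for strong stimuli. A measurement of $\xi$ therefore need not use a weak stimulus. By Eq. (22), the early arrival of the echo measures the distance to the synchronization threshold, without calibration of the first stimulus.

Our theorems concern the infinite population and invertible resets. The constant in Eq. (11) is not uniform as $K\to K_c$. In Eq. (22) the limits are taken in the order $\tau\to\infty$, $d_1\to0$, $K\to K_c$, the last in mean square. A strong second stimulus near threshold is covered by Theorem 1, but we have no closed form for that case.

## Appendix I: Decay of a Large Response

Consider Eq. (2) without stimuli for $t\ge t_0$, with $0\le\xi\le1$ and a regular density at $t_0$. Following Dietert [8], we use one-sided Fourier energies:

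$$
v_l(t,\eta)=\langle e^{il\theta+i\omega\eta}\rangle,\qquad E_p(t)=\sum_{l\ge1}\frac1l\int_0^\infty\eta^p|v_l|^2d\eta .
$$

We show that, for integers $p\ge0$ and all $T>0$,

$$
\int_{t_0+T}^\infty|R|^2dt\le C_pT^{-p}\sum_{j=0}^pE_j(t_0),\qquad |R(t)|^4\le C\int_t^{t+1}|R|^2, \tag{23}
$$

with constants depending only on $g,K,p$.

We have $v_0=\hat g$, $R=v_1(t,0)$, and

$$
\partial_tv_l=l\,\partial_\eta v_l-\xi l^2v_l+\frac{Kl}2\big(Rv_{l-1}-R^*v_{l+1}\big). \tag{24}
$$

Regularity persists for finite times. Hence $\partial_\eta v_l$ and $\eta^pv_l$ lie in $L^2$, with norms decreasing rapidly in $l$. This justifies the calculations below.

To reach all $K<K_c$, we replace the scalar weight of Ref. [8] by an operator. On $L^2(0,\infty)$, with $(u,v)=\int_0^\infty u^*v$, let

$$(\mathcal Gy)(\eta)=\int_0^\infty\hat g(\eta-\eta')y(\eta')\,d\eta' .$$

By Parseval's identity, $0\le\mathcal G\le2\pi\max g=4/K_c$. Also $\mathcal G$ maps $L^2$ into $H^1$, and $\mathrm{Re}\,(y,\partial_\eta\mathcal Gy)=0$.

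For $K>0$ choose $k$ with $K/4<k<K_c/4$, and set

$$
A=(1-k\mathcal G)^{-1},\qquad y_l=Av_l,\qquad Q=\sum_{l\ge1}\frac1l(v_l,Av_l),\qquad\kappa=\frac K{4k}<1 .
$$

Then $Q$ is comparable to $E_0$. From $v_l=y_l-k\mathcal Gy_l$ we obtain

$$
2\,\mathrm{Re}\,(y_l,\partial_\eta v_l)=-|y_l(0)|^2,\qquad k(\hat g,y_1)=y_1(0)-R .
$$

Because $A$ is self-adjoint, the coupling terms in $\dot Q$ cancel in pairs, except for $K\,\mathrm{Re}[R\,(y_1,\hat g)]$. The noise terms are nonpositive. Therefore

$$
\begin{aligned}
\dot Q&\le-|y_1(0)|^2+4\kappa\,\mathrm{Re}\big[R\,(y_1(0)-R)^*\big]\\
&=-|y_1(0)-2\kappa R|^2-4\kappa(1-\kappa)|R|^2\le-c|R|^2 .
\end{aligned}\tag{25}
$$

For $K=0$ the final inequality holds with $A=1$.

For $p\ge1$ the same cancellation gives

$$
\dot E_p\le-p\sum_l\int_0^\infty\eta^{p-1}|v_l|^2+K|R|\int_0^\infty\eta^p|\hat g||v_1|\le-\tfrac12E_{p-1}+C_p|R|^2 .
$$

Put $G_0=Q$ and $G_p=E_1+\cdots+E_p+M_pQ$, with $M_p$ large. By Eq. (25), every $G_p$ is nonincreasing and $\dot G_p\le-c_pG_{p-1}$. Hence $G_{p-1}(t+T)\le G_p(t)/(c_pT)$. Applying this $p$ times with step $T/p$ gives $Q(t_0+T)\le CT^{-p}G_p(t_0)$. Integrating Eq. (25) now proves the first bound in (23).

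Since $\langle|\omega|^{1/2}\rangle<\infty$, Eq. (2) gives $|R(t+u)-R(t)|\le C\sqrt u$ for $0\le u\le1$. Thus $|R|\ge|R(t)|/2$ on an interval of length $c|R(t)|^2$. This proves the second bound.

## Appendix II: Proof of Lemma 1

The half-line problem is an initial value problem, and its solution is rapid by Eq. (23).

For the whole line, we expand Eq. (8) in $\rho$ as in Ref. [9], and use Eq. (6) to avoid assuming that $K$ is small. With $F_2(x)=\langle e^{2i\psi+i\omega x}\rangle$,

$$
(1-L_0)\rho(s)=F(s)-\frac K2\int_{-\infty}^sF_2(s+s')\rho^*(s')\,ds'+\mathcal N[\rho](s). \tag{26}
$$

Both $F$ and $F_2$ are rapid. We have $\mathcal N[0]=0$ and, on bounded sets of $L^1$,

$$
|\mathcal N[\rho]-\mathcal N[\tilde\rho]|(s)\le C\int_{-\infty}^s(|\rho|+|\tilde\rho|)\int_{-\infty}^s|\rho-\tilde\rho| .
$$

Use the norm $\sup_{s\le-T}|s|^p|\rho(s)|$, with $p\ge3$ and $T\ge1$. Because $r$ is causal, $1+r*$ has norm at most $1+\|r\|_1$. As $T\to\infty$, the norm of $F$ and the operator norm of the $F_2$ term tend to zero. On the unit ball, $\mathcal N$ has Lipschitz constant $O(T^{2-p})$. So Eq. (26) defines a contraction of the unit ball for all $T\ge T_p$.

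Continue the fixed point past $-T$ as an initial value problem. The unit ball for any $p$ lies in the unit ball for $p=3$. The solutions obtained for different $p$ therefore coincide, and $\rho$ is rapid at $-\infty$. Any rapid solution lies in the same ball for large $T$, which proves uniqueness. The density at $s=-T$ is regular, so Eq. (23) gives rapid decay at $+\infty$.

Suppose now that $f-1=O(\epsilon)$. Then $T_p$ can be chosen independently of $\epsilon$, and the fixed point has norm $O(\epsilon)$. The density at $-T_p$ is $1+O(\epsilon)$ with $p-2$ derivatives. Hence $E_j(-T_p)=O(\epsilon^2)$ for $j\le p-2$. Since $p$ is arbitrary, Eq. (23) and the Cauchy–Schwarz inequality show that all moments are $O(\epsilon)$. On the half line, apply Eq. (23) at $s=0$.

The last two terms of Eq. (26) are then uniformly $O(\epsilon^2)$, and Eq. (6) gives the uniform expansion. The $L^1$ error on $|s|\le M$ is $O(M\epsilon^2)$. Outside this interval it is at most $\epsilon$ times a quantity that vanishes as $M\to\infty$. The total is thus $o(\epsilon)$. ∎

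## Appendix III: Proof of Theorem 1

In Steps 1–5 we work on $[0,N\tau]$. Constants may depend on $N$ but not on $\tau$. Let $\Phi[U](t)=\langle e^{i\theta(t)}\rangle$ when the field $R$ in Eq. (2) is replaced by a given function $U$. Then $R=\Phi[R]$.

**1. Separation of scales.** Write $U=R_a+\delta$ and $\vartheta=\theta-\omega t$. In the $n$th window, with $s=t-n\tau$,

$$
\dot\vartheta=K\,\mathrm{Im}\big\{[\rho_n(s)e^{-i\omega s-in\varphi}+q(t)]e^{-i\vartheta}\big\}+\dot B . \tag{27}
$$

The second reset is $\vartheta\mapsto P_1(\vartheta+\varphi)-\varphi$. Here $\varphi=\omega\tau$ and $q=\delta e^{-i\omega t}$.

Regard $\omega$, $\varphi$ and $q$ as independent variables, with $\|q\|_1\le1$. The moments of $\rho_0,\ldots,\rho_N$ are finite. Gronwall's inequality therefore bounds each derivative of $e^{i\vartheta(t)}$ in these variables, uniformly in $t,\tau,\theta_{\rm in}$ and the path $B$.

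The first variation in $q$, in the direction $\tilde q$, is

$$
\partial_q\vartheta(t)[\tilde q]=K\int_0^tJ(t,t')\,\mathrm{Im}\big[\tilde q(t')e^{-i\vartheta(t')}\big]dt',\qquad J=\frac{\partial\vartheta(t)}{\partial\vartheta(t')} . \tag{28}
$$

Differentiate this repeatedly and set $q=0$. The $j$th variation of $e^{i\vartheta(t)}$ is then a sum of $j$-fold integrals of factors $\tilde q(t_i)$ or $\tilde q^*(t_i)$. Their kernels have uniformly bounded derivatives in $(\omega,\varphi)$.

For any function $b(\omega,\varphi)=\sum_mb_m(\omega)e^{im\varphi}$ with such bounds, integration by parts gives

$$
\Big|\int g\,b_m\,e^{i\omega(x+m\tau)}d\omega\Big|\le\frac{C_p}{(1+m^2)(1+|x+m\tau|)^p}. \tag{29}
$$

In particular,

$$
\Big|\int g\,b(\omega,\omega\tau)e^{i\omega x}d\omega\Big|\le Cw(x),\qquad w(x)=[1+\mathrm{dist}(x,\tau\mathbb Z)]^{-2}. \tag{30}
$$

The integral of $w$ over an interval of length $N\tau$ is bounded independently of $\tau$.

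**2. The train nearly solves the equation.** Take $q=0$. In the $n$th window, $\theta=\omega s+\Psi$ with $\Psi=\vartheta+n\varphi$. Apply Eq. (29) to $b=e^{i\Psi}$ with $x=s$. The terms $m\ne0$ contribute $O(\tau^{-p})$, since $|s|\le\tau/2$. The term $m=0$ is the average over an independent uniform $\varphi$.

Set $B_j(s)=B(j\tau+s)-B(j\tau)$ and $W_j=B(j\tau)-B((j-1)\tau)$. Then $\Psi-B_n(s)$ is given exactly by Eqs. (7) and (10), with each $\rho_j$ replaced by

$$\tilde\rho_j=\rho_j\,e^{-iB_j}\,1_{|s|\le\tau/2}.$$

We have $|\tilde\rho_j|\le|\rho_j|$ and $\langle|e^{iB_j(s)}-1|\rangle\le\sqrt{2\xi|s|}$. Every moment of $\tilde\rho_j-\rho_j$ therefore has mean $O(\sqrt\xi+\tau^{-p})$. The same holds for the resulting change in $e^{i(\Psi-B_n)}$ and its $\omega$ derivatives. The remaining factor $e^{iB_n(s)}$ does not depend on $\omega$. Three integrations by parts in $\omega$ now give

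$$
|\Phi[R_a]-R_a|(n\tau+s)\le C\big[\sqrt\xi\,(1+|s|)^{-2}+\tau^{-p}\big]. \tag{31}
$$

Since $p$ is arbitrary, the $L^1$ norm is at most $C\varepsilon$, where $\varepsilon=\sqrt\xi+\tau^{-p}$.

**3. Nonlinear terms.** Let $L$ be the derivative of $\Phi$ at $R_a$. Expand $\Phi[R_a+\delta]$ through third order. By Eq. (30), the kernels of order $j=2,3$ are bounded by $Cw(t\pm t_1\pm\cdots\pm t_j)$. These terms have $L^1$ norm at most $C\|\delta\|_1^j$. The remainder is at most $C\|\delta\|_1^4$ pointwise. Thus, for $\|\delta\|_1\le1$,

$$
\|\Phi[R_a+\delta]-\Phi[R_a]-L\delta\|_1\le C\big(\|\delta\|_1^2+\tau\|\delta\|_1^4\big). \tag{32}
$$

**4. Uniform inversion of $1-L$.** By Eq. (28),

$$
L\delta(t)=\frac K2\int_0^t\big[k_-(t,t')\delta(t')-k_+(t,t')\delta^*(t')\big]dt',\qquad k_\mp=\big\langle J\,e^{i\theta(t)\mp i\theta(t')}\big\rangle .
$$

Equation (30) gives $|k_\mp|\le Cw(t\mp t')$. So $L$ is a causal real-linear operator, bounded on $L^1$ uniformly in $\tau$.

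Fix a large $T$, and consider the long intervals

$$I_j=[\,j\tau/2+T,\ (j+1)\tau/2-T\,].$$

They contain no reset, and $\int_{I_j}|R_a|\le CT^{-2}$. For $t'<t$ in $I_j$ we therefore have $J=1+O(T^{-2})$ and

$$\theta(t)-\theta(t')=\omega(t-t')+B(t)-B(t')+O(T^{-2}).$$

It follows that

$$
|k_-(t,t')-\hat g(t-t')|\le C\min\{T^{-2}+\xi,\ (1+t-t')^{-2}\}.
$$

Also $t+t'$ stays at distance at least $2T$ from $\tau\mathbb Z$, so the integral of $|k_+|$ over $t\in I_j$ is at most $C/T$. Hence the diagonal block of $L-L_0$ on $I_j$ has $L^1$ operator norm at most $C(T^{-1}+\sqrt\xi)$.

The rest of $[0,N\tau]$ has length $4NT$. Cut it into intervals of length at most $1/T$. The kernels are bounded, so each of these diagonal blocks has norm at most $C/T$. The total number of intervals is independent of $\tau$.

Now write

$$1-L=(1-L_0)\big[1-(1+r*)(L-L_0)\big].$$

For causal operators, the diagonal blocks of a product are the products of the diagonal blocks. Choose $T$, and then $\tau$, so large that those of $(1+r*)(L-L_0)$ have norm at most $1/2$. Solving successively on the finitely many intervals gives

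$$\|(1-L)^{-1}\|_{L^1\to L^1}\le C. \tag{33}$$

**5. Proof of (a).** Let $\delta=R-R_a$ and $x(t)=\int_0^t|\delta|$. By causality, Eqs. (32) and (33) hold on every initial interval. As long as $x\le1$,

$$x\le C(\varepsilon+x^2+\tau x^4).$$

Since $\varepsilon=O(\tau^{-1/2})$, both $\varepsilon$ and $\tau\varepsilon^3$ tend to zero. For large $\tau$ the inequality excludes the value $x=2C\varepsilon$. The function $x$ is continuous and $x(0)=0$, so $x(N\tau)<2C\varepsilon$. Finally $|\delta|\le|\Phi[R_a]-R_a|+Cx$ pointwise. This proves Eq. (11).

**6. Proof of (b).** Apply Eq. (23) to the solution with only the first stimulus. It shows that the moments of $R$ on $(0,\tau)$ are bounded uniformly in $\tau$. With $R=0$ for $t<0$, we have

$$\theta(\tau^+)=P_1\big(\omega\tau+B(\tau)+S^\tau_\omega[Re^{-iB}]\psi_0\big).$$

So the $j$th $\omega$ derivative of the density at $\tau^+$ is $O(\tau^j)$. Parseval's identity gives $E_j(\tau^+)=O(\tau^j)$ for even $j$, and interpolation gives it for odd $j$.

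Apply Eq. (23) with $t_0=\tau$ and $T=(N-1)\tau$. For $N\ge2$,

$$
\int_{N\tau}^\infty|R|^2dt+\sup_{t\ge N\tau}|R|^4\le C_pN^{-p},
$$

with $C_p$ independent of both $N$ and $\tau$. By part (a) and Fatou's lemma, $\sum_{n>N}\|\rho_n\|_2^2$ and $\sup_{n>N}\|\rho_n\|_\infty^4$ obey the same bound. Together with (a), these tail bounds prove (b). ∎

## Appendix IV: Proof of Theorem 4

Choose units with $\Delta=1$, and take $1\le K<2$. Write $\rho=\rho_0$. Constants are independent of $K$.

**1. The first response.** The variable $z=e^{i\theta}$ obeys

$$\dot z=i\omega z+\tfrac K2(\rho-\rho^*z^2).$$

For $\mathrm{Im}\,\omega\ge0$ it stays in the closed unit disk and depends analytically on $\omega$. As in Ref. [14], it follows that $\rho=\langle\zeta\rangle$, where $\zeta$ is the solution at $\omega=i$ and the average is over $\theta_{\rm in}$.

We use the hyperbolic contraction of this flow (compare Ref. [15]). The quantity $u=1-|\zeta|^2$ satisfies $\dot u\ge2-4u$, so it is bounded away from zero at $t=1$. For two distinct solutions, direct differentiation gives

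$$
\frac d{dt}\log\frac{|\zeta-\tilde\zeta|^2}{(1-|\zeta|^2)(1-|\tilde\zeta|^2)}\le-2 .
$$

Hence $V=\langle\zeta^2\rangle-\rho^2=O(e^{-2t})$, and

$$
\dot\rho=-\gamma\rho-\tfrac K2\rho^*(\rho^2+V).
$$

Since $|\dot\rho|\le C|\rho|$, the response never vanishes. Write $\rho=y^{-1/2}e^{i\alpha}$. Then $\dot\alpha=O(e^{-2t})$, so $\chi$ exists. Also $\dot y=(2\gamma+b)y+K$ with $b=O(e^{-2t})$. With $\beta(t)=\int_t^\infty b$, integration gives

$$
y=e^{2\gamma t-\beta}\Big[y(0)e^{\beta(0)}+K\int_0^te^{\beta(t')-2\gamma t'}dt'\Big]
=e^{2\gamma t-\beta}\big[a^2(1-e^{-2\gamma t})+O(1)\big].
$$

The bracket is at most $C\min(a^2,1+t)$. In terms of $x=\gamma t-\log a$, we conclude:

(i) $K|\rho|/\gamma\ge ce^{-x}$ for all $t\ge0$.

(ii) $K|\rho|/\gamma=2e^{-x}[1+o(1)]$ as $\gamma\to0$, uniformly on each half line $x\ge-M$.

(iii) There is a fixed $t_1$ such that $|\dot\alpha|\le K|\rho|/4$ for $t\ge t_1$.

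**2. Locking.** Fix $\nu$ and put $\omega=\gamma\nu$. The relative phase $\vartheta=\theta-\alpha$ obeys

$$\dot\vartheta=\gamma\nu-\dot\alpha-K|\rho|\sin\vartheta .$$

By (i) we can fix $M_0$ so that $\gamma|\nu|\le K|\rho|/4$ for $x\le-M_0$. From $t=t_1$ until $x=-M_0$, the arc $|\vartheta|\le\pi/4$ is then invariant. Trajectories in it approach each other at rate at least $K|\rho|/\sqrt2$. By (i), the integral of this rate tends to infinity as $\gamma\to0$. The arc is thus compressed to length $o(1)$.

The flow is a Möbius map, so it carries the uniform distribution to a Poisson kernel. A Poisson kernel with mass at least $1/4$ on an arc of length $o(1)$ concentrates entirely near that arc. The actual density at $t_1$ is uniformly bounded, so it concentrates there too.

Let $\vartheta_*$ be the trajectory with $\vartheta_*(t_1)=0$. We have shown that $\vartheta-\vartheta_*\to0$ modulo $2\pi$, in probability, at $x=-M_0$. By (ii) and Gronwall's inequality, this persists uniformly for all later times.

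**3. Release.** By (ii) and the bound on $\dot\alpha$, the functions $\vartheta_*(x)$ converge locally uniformly along subsequences. Each limit solves

$$
\frac{d\vartheta}{dx}=\nu-2e^{-x}\sin\vartheta \tag{34}
$$

and remains in the arc as $x\to-\infty$. The contraction in Step 2 shows that there is only one such solution. As in scattering from an exponential potential, it is given by modified Bessel functions:

$$
e^{i\vartheta}=\frac{\mathsf K_{1-\mu}(e^{-x})}{\mathsf K_\mu(e^{-x})},\qquad\mu=\frac{1-i\nu}2 .
$$

To verify this, use $\mathsf K_\mu'(v)=-\mathsf K_{1-\mu}(v)-(\mu/v)\mathsf K_\mu(v)$ [16]. The numerator and denominator are complex conjugates, and this identity shows that they cannot vanish together. It also shows that their ratio $z$ obeys $dz/dx=i\nu z+e^{-x}(1-z^2)$, which is Eq. (34). The ratio tends to $1$ as $x\to-\infty$.

As $v\to0$, $\mathsf K_\mu(v)\sim\frac12\Gamma(\mu)(v/2)^{-\mu}$. Hence $e^{i(\vartheta-\nu x)}\to\Lambda^*(\nu)$ as $x\to\infty$. By (ii), the limits $x\to\infty$ and $\gamma\to0$ may be interchanged. Since $\theta-\omega t=\alpha+\vartheta-\nu x-\nu\log a$, we obtain

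$$
e^{il\chi}a^{-il\nu}\,m_l^*(\gamma\nu)\longrightarrow\Lambda(\nu)^l\qquad\text{for every }\nu. \tag{35}
$$

**4. The profile.** By Eq. (18), the left side of Eq. (21) equals

$$
\frac1\pi\int\frac{e^{il\chi}a^{-il\nu}m_l^*(\gamma\nu)}{(1-i\gamma\nu)(1+i\nu)}\,e^{i\nu x}d\nu .
$$

The fraction is bounded by $(1+\nu^2)^{-1/2}$, which is square integrable. Equation (35), dominated convergence and Parseval's identity prove Eq. (21).

Finally, the Mellin transform of $J_1$ [16] is

$$
\int J_1(e^x)e^{-i\nu x}dx=2^{-1-i\nu}\,\frac{\Gamma\big(\frac{1-i\nu}2\big)}{\Gamma\big(\frac{3+i\nu}2\big)}=\frac{\Lambda(\nu)}{1+i\nu}.
$$

Fourier inversion identifies the limit for $l=1$ as $2J_1(e^x)$. ∎

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] S. H. Strogatz, R. E. Mirollo and P. C. Matthews, Phys. Rev. Lett. **68**, 2730 (1992).

[3] E. Ott, J. H. Platig, T. M. Antonsen and M. Girvan, Chaos **18**, 037115 (2008); arXiv:0807.4499.

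[4] E. L. Hahn, Phys. Rev. **80**, 580 (1950).

[5] T. M. O'Neil and R. W. Gould, Phys. Fluids **11**, 134 (1968).

[6] T. Chen, M. R. Tinsley, E. Ott and K. Showalter, Phys. Rev. X **6**, 041054 (2016).

[7] B. Fernandez, D. Gérard-Varet and G. Giacomin, "Landau damping in the Kuramoto model," arXiv:1410.6006.

[8] H. Dietert, "Stability and bifurcation for the Kuramoto model," arXiv:1411.3752.

[9] D. Benedetto, E. Caglioti and U. Montemagno, "Dephasing of Kuramoto oscillators in kinetic regime towards a fixed asymptotically free state," arXiv:1411.6304.

[10] J. Bedrossian, "Nonlinear echoes and Landau damping with insufficient regularity," arXiv:1605.06841.

[11] E. Grenier, T. T. Nguyen and I. Rodnianski, "Plasma echoes near stable Penrose data," arXiv:2004.05984.

[12] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge, 1990), Ch. 2, Theorem 4.1.

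[13] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994); S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos **19**, 043104 (2009).

[14] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008); Chaos **19**, 023117 (2009).

[15] J. R. Engelbrecht and R. Mirollo, Phys. Rev. Research **2**, 023057 (2020); R. Cestnik and A. Pikovsky, arXiv:2207.02302.

[16] NIST Digital Library of Mathematical Functions, Secs. 10.22, 10.25, 10.29 and 10.30.
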